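\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ep}{\epsilon}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{\bf Classification of Harish-Chandra modules over graded Lie algebras
containing the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

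\begin{document}
\maketitle

\begin{abstract}
Let $\cL$ be any Lie algebra which contains the Virasoro or Witt algebra and is
$\frac1N\Z$-graded by $L_0$ with finite dimensional components. We classify its
irreducible uniformly bounded modules up to isomorphism. If $\cL$ has polynomial
growth in at least one direction, we classify all irreducible Harish-Chandra
modules: they are highest weight, lowest weight or tensor modules. No assumption
is made on the brackets of $\cL$, and the growth condition cannot be dropped.
For solvable extensions of the Virasoro algebra, the tensor modules belong to the
intermediate series.
\end{abstract}

\section{Introduction}

Many Lie algebras in conformal field theory and statistical physics arise by
adjoining further fields to the Virasoro algebra $\Vir$. Familiar examples are
the twisted Heisenberg-Virasoro algebra, $W(2,2)$, the Schr\"odinger-Virasoro
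algebras and the affine-Virasoro algebras. A basic problem for each of them is to
find the irreducible Harish-Chandra modules, that is, the irreducible weight
modules with finite dimensional weight spaces.

Mathieu \cite{M92} solved this problem for $\Vir$: there are only highest weight
modules, lowest weight modules and modules of the intermediate series. L\"u and
Zhao \cite{LZ} obtained the same answer for the twisted Heisenberg-Virasoro
algebra. Liu \cite{L} obtained it for the Schr\"odinger-Virasoro algebras and for
the semidirect products $W(\varrho)[s]$ of the Witt algebra with a density
module, where $s=0,\frac12$ and $\varrho$ is rational and subject to some
restrictions. Using the covers of Billig and Futorny \cite{BF}, Cai, L\"u and
Wang \cite{CLW} treated the Witt algebra extended by the loop algebra of a finite
dimensional Lie superalgebra with a diagonalizable derivation $d$. The widest
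result of this kind known to us is due to L\"u, You and Zhao \cite{LYZ}, who
allow twisted loop algebras, non-diagonalizable $d$ and central extensions. Both
papers assume that $1$ is not an eigenvalue of $d$. For superconformal algebras,
see \cite{MMZ}. All these works start from explicit brackets. Here we solve the
problem for Lie algebras without knowing the brackets.

We work over $\C$. We fix a positive integer $N$, put $\Gamma=\frac1N\Z$, and
write the relations of $\Vir$ as
$[L_m,L_n]=(n-m)L_{m+n}+\delta_{m+n,0}\frac{m^3-m}{12}C$.

\begin{defi}
A \emph{Virasoro-graded Lie algebra} is a Lie algebra
$\cL=\bigoplus_{\gamma\in\Gamma}\cL_\gamma$ with a nonzero homomorphism
$\Vir\to\cL$, such that $\dim\cL_\gamma<\infty$ and $[L_0,x]=\gamma x$ for all
$x\in\cL_\gamma$.
\end{defi}

We use the same letters for elements of $\Vir$ and for their images. The element
$C$ need not be central in $\cL$, the image of $\Vir$ need not have a
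complementary ideal, and $\cL$ need not be a sum of density modules. Our results
are the following.

\begin{itemize}
\item For \emph{every} Virasoro-graded $\cL$, the infinite dimensional
irreducible uniformly bounded modules are explicit tensor modules. They are built
from a homomorphism of $\cL$ onto a Witt algebra and a finite dimensional
irreducible module over a subalgebra of codimension one. We list them without
repetition (Theorem \ref{bounded}).
\item If $\dim\cL_\gamma$ grows at most polynomially as $\gamma\to+\infty$, or as
$\gamma\to-\infty$, then all other irreducible Harish-Chandra modules are highest
or lowest weight modules (Theorem \ref{main}). This is false without a growth
condition (Proposition \ref{counter}).
\item In particular, the main theorem of \cite{L} holds for every solvable
extension of $\Vir$ of polynomial growth (Theorem \ref{solv}).
\end{itemize}

In the Lie algebra case this also removes the eigenvalue condition of
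\cite{LYZ}. We do not treat superalgebras.

The method is to study a minimal infinite dimensional ideal of the image of $\cL$
in the module. Either this ideal is a Witt algebra, or it produces an algebra of
Laurent polynomials normalized by $\cL$. The proof rests on two theorems of
Mathieu \cite{M86,M92}, and several steps adapt earlier ideas. Lemma \ref{key}
develops the nilpotency argument of \cite[Lemma 3.1]{L}. Lemma \ref{simple} is in
the spirit of Block's theorem on differentiably simple rings \cite{Bl}; for the
structure of prime nondegenerate algebras of growth one containing $\Vir$, see
Mart\'inez \cite{Mar}. Lemma \ref{loop} uses a top weight space, as in the theory
of integrable loop modules \cite{CP}. Proposition \ref{unbounded} refines the
usual dimension count (see \cite{CLW}). In their work on the Kac--van de Leur
conjecture, Chen, Liu and Yang \cite{CLY} show, for the algebras they consider,
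that polynomial growth forces uniformly bounded components while finite
dimensionality does not. The example in Section 4.2 is a variant of theirs.

Section 2 contains the facts we need about $\Vir$ and about graded simple Lie
algebras. The classification is proved in Section 3. Section 4 gives applications
and the counterexample.

\section{Basics}

A \emph{weight module} is a module $M=\bigoplus_{\mu\in\C}M_\mu$ on which $L_0$
acts by $\mu$ on $M_\mu$. Its support is the set of $\mu$ with $M_\mu\ne0$.
Weights are compared by their real parts. The module is \emph{uniformly bounded}
if $\sup_\mu\dim M_\mu<\infty$. It is a \emph{highest} (resp.\ \emph{lowest})
\emph{weight module} if it is generated by a weight vector killed by all elements
of positive (resp.\ negative) degree. Replacing $L_m,C$ by $-L_{-m},-C$ exchanges
the two directions; this is what ``by symmetry'' means below.

We call a weight $\Vir$-module \emph{admissible} if its weight spaces are finite
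dimensional and its support lies in finitely many cosets of $\Z$. Both $\cL$ and
its irreducible Harish-Chandra modules are admissible.

For $a,b\in\C$, let $\cA_{a,b}=\bigoplus_{\mu\in a+\Z}\C v_\mu$, with
\[ L_mv_\mu=(\mu+bm)v_{\mu+m},\qquad Cv_\mu=0, \]
and let $\cA'_{a,b}$ be its nontrivial irreducible subquotient. Since
$\cA'_{a,0}\cong\cA'_{a,1}$, \emph{we always take $b\neq0$ in $\cA'_{a,b}$}. Then
$\cA'_{a,b}$ is the submodule of $\cA_{a,b}$ obtained by omitting $v_0$ if
$a\in\Z$ and $b=1$, and it equals $\cA_{a,b}$ otherwise. It determines $b$ and
$a+\Z$.

\begin{theo}[\cite{M92}]\label{Mmod}
An irreducible Harish-Chandra $\Vir$-module is a highest weight module, a lowest
weight module, or some $\cA'_{a,b}$.
\end{theo}

For a nonzero subgroup $\Delta\subset\Gamma$, put
$\C[\Delta]=\bigoplus_{\gamma\in\Delta}\C t^\gamma$. The Witt algebra
$W_\Delta=\Der\C[\Delta]$ has the basis $d_\gamma=t^{\gamma+1}\frac d{dt}$,
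$\gamma\in\Delta$.

\begin{theo}[\cite{M86}]\label{Malg}
Let $S$ be a nonabelian $\Gamma$-graded Lie algebra with uniformly bounded
components and no nonzero proper graded ideal. Suppose its support is unbounded
in both directions. Then, as a graded algebra, $S$ is some $W_\Delta$ or a loop
algebra $\bigoplus_{\gamma\in\Gamma}\fs_{\bar\gamma}\otimes t^\gamma$, where
$\fs$ is a finite dimensional simple Lie algebra graded by a finite quotient of
$\Gamma$.
\end{theo}

Mathieu's list of infinite dimensional algebras consists of $\Der\C[z]$,
$\Der\C[z^{\pm1}]$ and the (twisted) loop algebras. Let us explain why the
gradings are as stated. In the first two cases a grading comes from a
diagonalizable inner derivation. This is $\ad((az+b)\partial_z)$ in the first
case, whose spectrum is one-sided, and $\ad(az\partial_z)$ in the second. A loop
algebra is finitely generated, so its centroid $\C[z^{\pm1}]$ is graded. The unit
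$z$ is then homogeneous, of degree $\kappa\ne0$, and one takes $\fs=S/(z-1)S$,
graded by $\Gamma/\kappa\Z$.

The next fact is known from the character formulas. We include a short proof.

\begin{lemm}\label{growth}
The weight multiplicities of a nontrivial irreducible highest or lowest weight
$\Vir$-module are not bounded by a polynomial.
\end{lemm}

\begin{proof}
Let $-L_0$ and $C$ act by $h$ and $c$ on a highest weight vector, where
$(h,c)\ne(0,0)$. The elements $L_{km}$, $m\in\Z$, and $C$ span another Virasoro
algebra. For it, the vector has central charge $kc$ and conformal weight
$\frac{kc}{24}+\frac1k(h-\frac c{24})$. Write $kc=13+6(\tau+\tau^{-1})$ with
$|\tau|\geq1$. By the Kac determinant formula \cite{KR}, the contravariant form
for this subalgebra is nondegenerate at level $n$ unless
\[ \frac{(r\tau+s)^2}{4\tau}=-\frac1{24}-\frac1k\Big(h-\frac c{24}\Big) \]
for some positive integers $r,s$ with $rs\le n$. If $c=0$, the left side lies in
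$\frac1{24}\Z$, so this is impossible for large $k$. If $c\neq0$, then
$|\tau|\sim k|c|/6$, and the left side has modulus at least $|\tau|/16$ when
$n\le|\tau|/2$. Take $k=qn$ for a large fixed integer $q$. Then, for large $n$,
level $qn^2$ of our module has dimension at least the number of partitions of
$n$.
\end{proof}

For a $\Vir$-module $M$, let $M^+$ be the submodule of vectors killed by $L_m$
for all $m\gg0$.

\begin{lemm}\label{vir}
Let $M$ be an admissible $\Vir$-module.
\begin{enumerate}
\item[(1)] If all irreducible subquotients of $M$ are highest weight modules,
then the support of $M$ is bounded above. In particular, the support of $M^+$ is
always bounded above.
\item[(2)] If $\dim M_\mu$ grows at most polynomially as $\mu\to+\infty$, then it
stays bounded as $\mu\to+\infty$. Moreover, for each $\mu\ne0$ we have
$L_mM_\mu=M_{\mu+m}$ for $m\gg0$.
\item[(3)] If $M$ is uniformly bounded, it has a finite composition series whose
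factors are trivial or of the form $\cA'_{a,b}$. So either $M=M_0$ or the support
is unbounded in both directions. Moreover, $M=F+\Vir\cdot F$ for a finite
dimensional subspace $F$.
\item[(4)] If $\dim M_\mu$ is unbounded as $\mu\to-\infty$, then
$M^+\not\subset M_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that the support lies in $\nu+\Z$, with $\nu\ne0$.

(1) A highest weight module is spanned by words in $L_{-1},L_{-2}$ applied to its
generator. So a nontrivial one with highest weight at least $\nu$ has $\nu$ or
$\nu+1$ as a weight. Hence only finitely many nonisomorphic ones are irreducible
subquotients of $M$. Every weight of $M$ occurs in an irreducible subquotient,
which proves the first claim. The second follows from Theorem \ref{Mmod}, since
$P^+\neq P$ when $P$ is $\cA'_{a,b}$ or a nontrivial lowest weight module.

(2) Choose a finite filtration of $M$ with as many factors of the form
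$\cA'_{a,b}$ as possible; their number is at most $\dim M_\nu$. By Theorem
\ref{Mmod}, Lemma \ref{growth} and (1), the other factors have support bounded
above. Both claims hold for each factor, and hence for $M$.

(3) Now the other factors have only trivial irreducible subquotients, so they lie
in weight $0$. The property $M=F+\Vir\cdot F$ is preserved by extensions. For
$\cA'_{a,b}$, one can take for $F$ the span of any two basis vectors.

(4) For infinitely many $n>0$, the map
$(L_n,L_{n+1}):M_{\nu-n}\to M_\nu\oplus M_{\nu+1}$ has a nonzero kernel. The
subalgebra generated by $L_n,L_{n+1}$ contains $L_m$ for all $m\gg0$.
\end{proof}

\section{Harish-Chandra modules over $\cL$}

In this section $\cL$ is a Virasoro-graded Lie algebra.

\subsection{Tensor modules}

An \emph{anchor} is a homomorphism $\psi:\cL\to W_\Gamma$ with $\psi(L_m)=d_m$
for all $m\in\Z$. Its image is $W_\Delta$ for a subgroup $\Delta\supset\Z$,
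because the span of the $d_\gamma$ in one coset of $\Z$ is an irreducible
$W_\Z$-module.

If a homomorphism $\psi:\cL\to W_\Gamma$ only satisfies $\psi(L_0)=d_0$, the
Virasoro relations give $\psi(L_m)=c^md_m$ for some $c\neq0$. So $\psi$ becomes
an anchor after rescaling the $t^\gamma$ by a character of $\Gamma$.

Given an anchor, define a linear form $\ep$ on $\cL$ by $\psi(x)=\ep(x)d_\gamma$
for $x\in\cL_\gamma$. Put
\[ \fn=\ker\psi,\qquad \fp=\ker\ep,\qquad \bar x=x-\ep(x)L_0\in\fp. \]
Thus $\fp$ is the subalgebra of codimension one formed by the $x$ such that
$\psi(x)$ vanishes at $t=1$. For $x\in\cL_\gamma$ and $y\in\cL_\beta$, we have
$\ep([x,y])=(\beta-\gamma)\ep(x)\ep(y)$ and
\begin{equation}\label{bar}
[\bar x,\bar y]=\overline{[x,y]}-\beta\ep(x)\bar y+\gamma\ep(y)\bar x .
\end{equation}
It follows that, for any $\fp$-module $U$, the formula
\begin{equation}\label{tensor}
x(u\otimes t^\mu)=\big(\bar xu+\mu\ep(x)u\big)\otimes t^{\mu+\gamma},
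\qquad x\in\cL_\gamma,
\end{equation}
makes $T(\psi,U)=\bigoplus_{\mu\in\C}U\otimes t^\mu$ a weight $\cL$-module. We
call it a \emph{tensor module}. The formula extends the one for the jet modules
of \cite{CLW}.

Let $V$ be a weight $\cL$-module and $f:V\to U$ a $\fp$-homomorphism. Since $x$
acts on $V_\mu$ as $\bar x+\mu\ep(x)$, we get an $\cL$-homomorphism
\begin{equation}\label{frob}
V\to T(\psi,U),\qquad v\mapsto f(v)\otimes t^\mu\quad(v\in V_\mu).
\end{equation}

\subsection{Uniformly bounded modules}

In this subsection, $V$ is an infinite dimensional irreducible uniformly bounded
$\cL$-module. Let $E=\bigoplus_{\gamma\in\Gamma}E_\gamma$ be the algebra spanned
by the homogeneous endomorphisms of $V$. Let $\fa\subset E$ be the image of
$\cL$. It is infinite dimensional, since $L_0V\ne0$. We call a unital associative
subalgebra $B\subset E$ \emph{stable} if $[\fa,B]\subset B$. A stable subalgebra
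is graded.

We shall use twice the following consequence of the pigeonhole principle:
\begin{equation}\label{count}
\sup_\nu\ \#\{(i,j)\in\Z_{>0}^2\mid i\gamma+j\beta=\nu\}=\infty
\qquad(\gamma,\beta\in\Gamma).
\end{equation}

\begin{lemm}\label{abounded}
The $\Vir$-module $\fa$ is uniformly bounded.
\end{lemm}

\begin{proof}
Suppose not. By symmetry and Lemma \ref{vir}(4), we may assume that some nonzero
$x\in\fa_\gamma$, $\gamma\neq0$, commutes with $L_m$ for all $m\ge k$. Let
$(V^i)$ be an increasing composition series of $V$ over $\Vir$. Take $i$ minimal
with $xV^i\ne0$, and then $j$ minimal with $xV^i\subset V^j$. We obtain a nonzero
map $\phi:V^i/V^{i-1}\to V^j/V^{j-1}$ of degree $\gamma$ which commutes with the
$L_m$, $m\geq k$.

The two factors are not both trivial, as $\gamma\ne0$. A module $\cA'_{a,b}$ is
spanned by the images of these $L_m$, and none of its nonzero vectors is killed
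by all of them. So neither factor is trivial, and $\phi$ maps some $\cA'_{a,b}$
to some $\cA'_{a',b'}$. Write $\phi(v_\mu)=c_\mu v'_{\mu+\gamma}$ whenever both
basis vectors exist. Then
\[ c_{\mu+m}(\mu+bm)=c_\mu(\mu+\gamma+b'm)\qquad(m\gg0). \]
Thus $\lim_{\nu\to+\infty}c_\nu=c_\mu b'/b$ for every such $\mu$. Therefore
$c_\mu$ is a nonzero constant and $b=b'$. The equation now gives $\gamma=0$, a
contradiction.
\end{proof}

\begin{lemm}\label{key}
\begin{enumerate}
\item[(1)] If $y\in E$ and $(\ad y)^k\fa=0$ for some $k$, then $y$ is injective
or nilpotent.
\item[(2)] An abelian ideal $I$ of $\fa$ has no nonzero nilpotent element, and
$I_0\subset\C1$.
\item[(3)] Let $B$ be a stable commutative subalgebra containing non-nilpotent
homogeneous elements of positive degree and of negative degree. Then
$B=\C[u^{\pm1}]$ for a homogeneous $u$ of positive degree.
\end{enumerate}
\end{lemm}

\begin{proof}
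(1) The binomial formula gives $\fa\ker y^n\subset\ker y^{n+k}$. If
$\ker y\neq0$, then $\bigcup_n\ker y^n$ is a nonzero submodule, so it is $V$.
Write $V=F+\Vir\cdot F$ as in Lemma \ref{vir}(3), and choose $n$ with $y^nF=0$.
Then $y^{n+k}V=0$.

(2) Let $\partial$ be a derivation of a commutative $\C$-algebra. We have
$\partial^n(y^n)\equiv n!(\partial y)^n$ modulo $y$, so
\begin{equation}\label{nil}
y^n=0\quad\Longrightarrow\quad(\partial y)^{n^2}=0.
\end{equation}
Let $Y$ be the space of nilpotent elements of $I+\C1$. By \eqref{nil}, applied in
the algebra generated by $I$, we have $[\fa,Y]\subset Y$. By Lemmas
\ref{abounded} and \ref{vir}(3), there are $y_1,\dots,y_l\in Y$ such that every
element of $Y$ has the form $\sum_i(c_iy_i+[w_i,y_i])$ with $c_i\in\C$ and
$w_i\in\Vir$. By \eqref{nil} again, there is a single $m$ with $y^m=0$ for all
$y\in Y$. Polarization gives $Y^m=0$. So the submodule $YV$ is proper, and $Y=0$.

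If $y\in I_0$, it has an eigenvalue $c$ on a weight space of $V$. Then $y-c\in Y$
by (1), so $y=c$.

(3) Part (1) applies to every element of $B$, with $k=2$. In particular, each
element of $B_0$ is a scalar plus a nilpotent element. Let $y\in B$ be
homogeneous, injective and of nonzero degree. Choose an injective homogeneous
$y'\in B$ whose degree has the opposite sign. Some product $y^i(y')^j$, $i,j>0$,
is an injective element of $B_0$, hence a unit. So $y$ is a unit of $B$.

Fix such a $y$. Then $V$ is finitely generated over $\C[y^{\pm1}]$, so
$B\subset\End_{\C[y^{\pm1}]}V$ is noetherian. Its nilradical $J$ is therefore
nilpotent, and $[\fa,J]\subset J$ by \eqref{nil}. So $JV$ is a proper submodule,
and $J=0$. Consequently $B_0=\C$, and every nonzero homogeneous element of $B$ is
a unit.
\end{proof}

\begin{lemm}\label{simple}
Let $S$ be a perfect Lie algebra on which $\fa$ acts by derivations. Suppose that
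$S$ is an irreducible uniformly bounded $\fa$-module with support in $\Gamma$.
Then $S$ has no nonzero proper graded ideal.
\end{lemm}

\begin{proof}
\textbf{Claim 1.} \emph{If $\gamma,\beta\neq0$ and $\gamma+\beta$ is large
enough, then $[S_\gamma,S_\beta]\subset[S_{>0},S_{>0}]$.}

For integers $R\geq0$, put $P^R=[S_{>R},S_{>R}]$. This space is invariant under
$C$ and the $L_m$, $m\ge0$, and $L_{-j}P^{R+2}\subset P^R$ for $j=1,2$. By Lemma
\ref{vir}(3), $L_1$ is injective on $S_\mu$ for $\mu\gg0$. So $\dim P^R_\mu$ is
eventually constant as $\mu\to+\infty$ in each of the $N$ cosets of $\Z$. These
constants are nonincreasing in $R$. Hence there are $r\geq R\geq0$ such that
$P^R_\mu=P^{R+2}_\mu$ for all $\mu>r$.

Let $Q$ be the $\Vir$-submodule generated by $P^R_{>r}$. It is spanned by words
in $L_{-1},L_{-2}$ applied to $P^R_{>r}$. Therefore $Q_\mu=P^R_\mu$ for $\mu>r$.
Also $[S_{>r},S_{>r}]\subset Q$.

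Let $S'$ be the $\Vir$-submodule generated by $S_{>r}$. Then
$S'_\gamma=L_{-1}S'_{\gamma+1}+L_{-2}S'_{\gamma+2}$ for $\gamma\le r$. Lemma
\ref{vir}(3), applied to $S/S'$, shows that $S'_\gamma=S_\gamma$ for
$\gamma\ne0$. We assert that
\[ [S'_\gamma,S_\beta]\subset Q\qquad\text{if }\beta>r\text{ and }
\gamma+\beta>2r+2 . \]
This is known for $\gamma>r$. For $\gamma\le r$ we have $\beta>r+2$, and the
assertion follows by descending induction on $\gamma$ from
$[L_{-j}x,y]=L_{-j}[x,y]-[x,L_{-j}y]$. Claim 1 follows.

\medskip
\textbf{Claim 2.} \emph{$S$ has a maximal proper graded ideal.}

The space $J=\sum_{\gamma\ne0}(S_\gamma+[S_\gamma,S_{-\gamma}])$ is a graded
ideal of finite codimension. If $J\ne S$, we are done. Otherwise $S_0$ is the sum
of finitely many $[S_\gamma,S_{-\gamma}]$, $\gamma\neq0$. Then the Jacobi
identity and Claim 1 give $[S_0,S_\mu]\subset[S_{>0},S_{>0}]$ for $\mu\gg0$. As
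$S$ is perfect, $S_\mu\subset[S_{>0},S_{>0}]$ for $\mu\gg0$. So $S_{>0}$ is
finitely generated. By symmetry so is $S_{<0}$, and hence so is $S$. Zorn's lemma
now applies.

\medskip
Let $K$ be a maximal proper graded ideal, and put $\fs=S/K$. It remains to show
that $\fa K\subset K$, for then $K=0$. Put $K^1=K$ and $K^{n+1}=[K,K^n]$. For
$x_i\in\fa$ and $k_i\in K$, the Leibniz rule gives
$x_1\cdots x_nK^{n+1}\subset K$ and
\begin{equation}\label{leib}
x_1\cdots x_n[k_1,[k_2,\dots,k_n]]\equiv\sum_{\sigma}
[x_{\sigma(1)}k_1,[x_{\sigma(2)}k_2,\dots,x_{\sigma(n)}k_n]]\pmod K,
\end{equation}
where $\sigma$ runs over all permutations.

Suppose that $x\in\fa_\gamma$ does not preserve $K$. The induced map
$\tilde x:K\to\fs$ is a nonzero homogeneous map of $S$-modules, so it is onto.
Since $\fs$ is perfect, \eqref{leib} shows that $x^n$ maps $K^n/K^{n+1}$ onto
$\fs$. Thus $\dim S_\mu\ge\sum_{n\geq1}\dim\fs_{\mu+n\gamma}$ for all $\mu$. As
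$S$ is uniformly bounded, this forces $\gamma\neq0$ and $\dim\fs<\infty$.

Suppose that some $y\in\fa_\beta$, $\beta\ne\gamma$, also fails to preserve $K$.
The graded ideal $\tilde y(\ker\tilde x)$ of $\fs$ is nonzero, since $\fs$ has no
surjective linear endomorphism of nonzero degree. Hence
$\tilde y(\ker\tilde x)=\fs$, and likewise $\tilde x(\ker\tilde y)=\fs$. Apply
\eqref{leib} to commutators with $i$ entries in $\ker\tilde y$ and $j$ entries in
$\ker\tilde x$. It shows that the maps $x^iy^j$, $i+j=n$, together map
$K^n/K^{n+1}$ onto $\fs^{\oplus(n+1)}$. So
$\dim S_\mu\geq\sum_{i,j>0}\dim\fs_{\mu+i\gamma+j\beta}$, contrary to
\eqref{count}.

Thus the stabilizer $\mathfrak b$ of $K$ in $\fa$ contains every $\fa_\gamma$,
except possibly for one $\gamma\neq0$. It therefore contains the image of $\Vir$.
Now $\fa/\mathfrak b$ is a finite dimensional $\Vir$-module without the weight
$0$, so $\mathfrak b=\fa$.
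\end{proof}

\begin{lemm}\label{loop}
Let $I$ be a perfect ideal of $\fa$ such that $I/(I\cap\C1)$ is a loop algebra as
in Theorem \ref{Malg}. Then some stable commutative subalgebra of $E$ has a
homogeneous unit of nonzero degree.
\end{lemm}

\begin{proof}
The universal central extension of a loop algebra is the affine one \cite{W}. So
we can choose homogeneous lifts to $I$, and $c\in\C$, such that
\[ [xt^\gamma,yt^\beta]=[x,y]t^{\gamma+\beta}
+c\,\gamma\,\delta_{\gamma+\beta,0}(x|y)1, \]
where $(\cdot|\cdot)$ is the Killing form of $\fs$.

Let $\fh$ be a Cartan subalgebra of the reductive algebra $\fs_{\bar0}$. We use
the following facts from \cite[Chapter 8]{K}. The centralizer of $\fh$ in $\fs$
is a Cartan subalgebra of $\fs$. For each nonzero $\fh$-weight $\alpha$ of
$\fs_{\bar\gamma}$, there is an $\mathfrak{sl}_2$-triple $(e,h_\alpha,f)$ with
$h_\alpha\in\fh$, where $e\in\fs_{\bar\gamma}$ has weight $\alpha$ and
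$f\in\fs_{-\bar\gamma}$ has weight $-\alpha$. Moreover $(e|f)\ne0$, and the
$h_\alpha$ span $\fh$. For each $\gamma$ in the class $\bar\gamma$, we get an
$\mathfrak{sl}_2$-triple in $I$:
\[ e_\gamma=et^\gamma,\qquad h_\alpha+c\gamma(e|f),\qquad
f_\gamma=ft^{-\gamma}. \]

Suppose that $e_\gamma$ and $e_\beta$ are both injective, with $\gamma\ne\beta$.
Let $v\in V$ be a common eigenvector of $L_0$ and $h_\alpha$. The vectors
$e_\gamma^ie_\beta^jv$ are nonzero and have distinct pairs of eigenvalues. By
\eqref{count}, this contradicts uniform boundedness. The same applies to the
$f_\gamma$. These elements are $\ad$-nilpotent on $I$, hence on $\fa$. By Lemma
\ref{key}(1), both $e_\gamma$ and $f_\gamma$ are nilpotent on $V$ for all but at
most two $\gamma$ in the class. Call these values of $\gamma$ good.

For good $\gamma$, the space $V$ is a sum of irreducible modules of bounded
dimension over the triple. So $h_\alpha+c\gamma(e|f)$ is diagonalizable, and its
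spectrum is finite and symmetric about $0$. Comparing two good values gives
$c=0$. We also see that $\fh$ acts diagonally on $V$ with finitely many weights,
not all zero.

Choose a generic real linear form on $\fh^*$ which is positive on some weight of
$V$. Let $\lambda\ne0$ be the weight on which it is largest. The form gives a
decomposition $I=I^-\oplus H\oplus I^+$, where $H$ is the centralizer of $\fh$
and is abelian. Let $D\subset E$ be the stable subalgebra generated by $I$. The
projection $p$ of $V$ onto its $\fh$-weight space of weight $\lambda$ is a
polynomial in $\fh$, so $p\in D$. We have $I^+p=0=pI^-$ and $[H,p]=0$. By the PBW
theorem, $pDp$ is commutative.

Choose $\alpha$ with $n=\lambda(h_\alpha)>0$, and good values $\gamma\ne\beta$.
By $\mathfrak{sl}_2$-theory, $u=e_\beta^nf_\gamma^np\in pDp$ is bijective on
$pV$. Its degree is $n(\beta-\gamma)\ne0$.

The ideal $J=DpD$ satisfies $J^2=J$, so $[\fa,J]\subset J$. By irreducibility,
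$DpV=V$, and $pDv=0$ implies $v=0$. Define
\[ \tilde u\Big(\sum_i b_iv_i\Big)=\sum_i b_iuv_i\qquad(b_i\in D,\ v_i\in pV). \]
This is well defined, because $pb\sum_i b_iuv_i=upb\sum_i b_iv_i$ for all
$b\in D$. The inverse of $u$ on $pV$ extends in the same way. Both extensions are
homogeneous, commute with $D$, and commute with the commutant $D'$ of $D$ in $E$.
So $\tilde u$ is a unit in the center of $D'$. This center is stable, since $D$
is.
\end{proof}

\begin{prop}\label{embed}
The module $V$ embeds in $T(\psi,U)$ for some anchor $\psi$ and some finite
dimensional irreducible $\fp$-module $U$.
\end{prop}

\begin{proof}
By \eqref{frob}, it suffices to find an anchor for which $V$ has a nonzero finite
dimensional quotient over $\fp$.

By Lemmas \ref{abounded} and \ref{vir}(3), $\fa$ has finite length over $\Vir$.
Choose an ideal $I$ which is minimal among the infinite dimensional ideals of
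$\fa$. Its support is unbounded in both directions. Let $Z$ be the sum of the
ideals of $\fa$ properly contained in $I$. These are finite dimensional, so
$Z\subset I_0$, and $I/Z$ is an irreducible $\fa$-module.

For $\gamma\ne0$ we have $[Z,I_\gamma]\subset Z\cap I_\gamma=0$. So the
centralizer of $Z$ in $I$ is an infinite dimensional ideal of $\fa$, and equals
$I$. Lemma \ref{key}(2) now gives $Z=I\cap\C1$. Hence $[I,I]$ is $0$, $\C1$ or
$I$.

Suppose $[I,I]=\C1$. The center of $I$ is then $Z$, so the bracket pairs
$I_\gamma$ and $I_{-\gamma}$ nondegenerately for $\gamma\ne0$. Thus the second
Weyl algebra acts on $V$ with homogeneous generators. Since $V$ is uniformly
bounded, a weight vector generates a module of Gelfand--Kirillov dimension at
most $1$. Bernstein's inequality \cite[Chapter 8]{MR} says that this dimension is
at least $2$. So $I$ is abelian or perfect. By Lemma \ref{simple} and Theorem
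\ref{Malg}, two cases remain.

\medskip
\textbf{Case 1.} \emph{$I$ is abelian, or $I$ is perfect and $I/Z$ is a loop
algebra.}

Apply Lemma \ref{key}(3) to the algebra generated by $I$ (using Lemma
\ref{key}(2)), or to the algebra of Lemma \ref{loop}. We get a stable algebra
$B=\C[u^{\pm1}]$, with $u$ of degree $\kappa>0$. Identify $u$ with $t^\kappa$.
Commutators define a homomorphism $\psi:\cL\to\Der B\subset W_\Gamma$ with
$\psi(L_0)=d_0$. After rescaling $u$, it is an anchor. For $x\in\fp$ we have
$[x,u]\in(u-1)B$. So $V/(u-1)V$ is a $\fp$-module. It is nonzero and finite
dimensional, because $V$ is free of finite rank over $B$.

\medskip
\textbf{Case 2.} \emph{$I$ is perfect and $I/Z\cong W_\Delta$.}

All derivations of $W_\Delta$ are inner. So the action on $I/Z$ gives a
homomorphism $\psi:\cL\to W_\Delta$, which we normalize to be an anchor. Let
$\fz$ be the image of $\fn$ in $\fa$. Then $\fa=I+\fz$ and $[\fz,I]\subset Z$. As
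$I$ is perfect, $[\fz,I]=0$, and $I$ is a quotient of the Virasoro extension of
$W_\Delta$.

Write $L_0=\ell+z$ with $\ell\in I_0$ and $z\in\fz_0$. A nonzero eigenspace of
$z$ in $V$ is an admissible uniformly bounded module for this Virasoro algebra.
So it contains a graded irreducible $I$-submodule $M$. Since $M$ generates $V$
under $\fz$, the $I$-module $V$ is a direct sum of shifted copies of $M$. Thus
$M$ is nontrivial, and it is of the intermediate series. It follows that $Z=0$
and that the number of copies is finite.

Hence $\fa=W_\Delta\oplus\fz$ and $V=M\otimes U$, where $U$ is a finite
dimensional $\fz$-module. The module $M$ has a basis $(v_\mu)$ with
$d_\gamma v_\mu=(\mu+b\gamma)v_{\mu+\gamma}$. The image of $\fp$ in $\fa$ is
spanned by $\fz$ and the $d_\gamma-d_0$. The map $v_\mu\otimes u\mapsto u$
commutes with $\fz$ and turns $d_\gamma-d_0$ into the scalar $b\gamma$. It is the
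required quotient.
\end{proof}

\subsection{Irreducibility and isomorphisms}

A \emph{datum} is a pair $(\psi,U)$, where $\psi$ is an anchor and
$\rho:\fp\to\End U$ is a finite dimensional irreducible representation. We write
$\psi(\cL)=W_\Delta$. The datum is \emph{degenerate} if $\fn_\gamma U=0$ for all
$\gamma\ne0$.

\begin{prop}\label{decomp}
Let $(\psi,U)$ be a datum. Then $U$ is irreducible over $\fn$. There are a group
$\Lambda$, with $\Delta\subset\Lambda\subset\Gamma$, and a
$\Gamma/\Lambda$-grading of the space $U$, such that $T(\psi,U)$ is the direct
sum of the submodules
\[ T_a=\bigoplus_{\gamma\in\Gamma}U_{\bar\gamma}\otimes t^{a+\gamma},
\qquad a\in\C/\Lambda, \]
and the following hold.
\begin{enumerate}
\item[(1)] If the datum is degenerate, then $\Lambda=\Delta$, $U=U_{\bar0}$, and
$\cL$ acts through $W_\Delta\oplus\rho(\fn_0)$. Here $\rho(\fn_0)$ acts on $U$,
and $d_\gamma(u\otimes t^\mu)=(\mu+b\gamma)u\otimes t^{\mu+\gamma}$ for some
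$b\in\C$.
\item[(2)] Otherwise, the $T_a$ are irreducible and pairwise nonisomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\Delta=\kappa\Z$ and $z=t^\kappa-1$, so that $\fp/\fn=zW_\Delta$. Every
ideal of finite codimension in $zW_\Delta$ contains some $z^kW_\Delta$ (see
\cite[Section 2]{CLW}). Indeed, it contains the eigenvectors $z^k\partial_z$ of
$\ad(z\partial_z)$ for $k\gg0$, and hence it contains
$2z^kf\partial_z=[z^k\partial_z,zf\partial_z]-[z^{k+1}\partial_z,f\partial_z]$
for all $f\in z\C[\Delta]$. So $\rho(\fp)/\rho(\fn)$ is solvable. The irreducible
linear Lie algebra $\rho(\fp)$ is reductive with scalar center. Thus $\rho(\fn)$
contains its semisimple part, and is irreducible.

(1) Let $x\in\cL_\gamma$, $\gamma\ne0$. Then $\rho(\bar x)$ commutes with
$\rho(\fn)=\rho(\fn_0)$, so it is a scalar $\ep(x)b_\gamma$. By \eqref{bar},
\begin{equation}\label{rec}
(\beta-\gamma)b_{\gamma+\beta}=\beta b_\beta-\gamma b_\gamma
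\qquad(\gamma,\beta,\gamma+\beta\in\Delta\setminus\{0\}).
\end{equation}
A solution is determined by $b_\kappa$ and $b_{2\kappa}$, and all affine
functions are solutions. So $b_\gamma$ is affine in $\gamma$. Applying
\eqref{bar} to $L_1,L_{-1}$ gives $b_1+b_{-1}=0$. Hence $b_\gamma=b\gamma$, and
(1) follows from \eqref{tensor}.

(2) Let $D=\bigoplus_\gamma D_\gamma\otimes t^\gamma\subset\End U\otimes\C[\Gamma]$
be the unital algebra generated by the action of $\fn$. By Burnside's theorem,
$D\cdot\C[\Gamma]=\End U\otimes\C[\Gamma]$. So $D$ is a prime PI algebra with
center $Z=D\cap\C[\Gamma]$. By Posner's theorem \cite[Section 13.6]{MR},
$D\otimes_Z\operatorname{Frac}Z$ is a finite dimensional central simple algebra
over $\operatorname{Frac}Z$.

The image of $\fn$ is a $\Vir$-module with a nonzero weight. So $\dim D=\infty$,
and therefore $Z\ne\C$. As $Z$ is a subalgebra of $\C[\Gamma]$ invariant under
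$W_\Delta$, it equals $\C[\Lambda]$ for a subgroup $\Lambda\supset\Delta$.

By central simplicity, the surjection
$D\otimes_Z\C[\Gamma]\to\End U\otimes\C[\Gamma]$ becomes injective over the
fraction field. Its source is torsion free, so it is an isomorphism. In degree
$0$ this says that $\End U=\bigoplus_{\gamma\in\Gamma/\Lambda}D_\gamma$. By the
Skolem--Noether theorem, this grading by a finite cyclic group comes from a
grading of $U$. Thus $D_\gamma$ consists of all maps of degree $\bar\gamma$, and
each $T_a$ is irreducible as a graded $D$-module.

The projection onto a fixed nonzero $U_{\bar\gamma}$ lies in $D_0$, and its image
in $T_a$ has support $a+\gamma+\Lambda$. So the $T_a$ are pairwise nonisomorphic
as graded $D$-modules.

It remains to see that $T_a$ is an $\cL$-submodule. If $\gamma\notin\Delta$, then
$\cL_\gamma\subset\fn$. If $\gamma\in\Delta$ and $x\in\cL_\gamma$, then
$[x,D]\subset D$ gives $[\rho(\bar x),D_\beta]\subset D_\beta$ for all $\beta$.
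The components of $\rho(\bar x)$ of nonzero degree are then central in $\End U$,
hence zero. So $x$ preserves $T_a$.
\end{proof}

In the degenerate case, $b$ can be changed at will by tensoring $U$ with a
multiple of the character $\bar x\mapsto\gamma\ep(x)$, $x\in\cL_\gamma$. Suppose
$b=0$. If $a\notin\Delta$, then $T_a$ is isomorphic to its analogue with $b=1$.
If $a\in\Delta$, it has no infinite dimensional irreducible submodule. We
therefore discard the degenerate data with $b=0$, and call all other data
\emph{regular}.

For a regular datum, $T_a$ has a unique irreducible submodule $T'_a(\psi,U)$. It
equals $T_a$, except that the weight $0$ is omitted when the datum is degenerate,
$b=1$ and $a\in\Delta$.

Let $\theta$ be the automorphism of $\cL$ which acts by $e^{2\pi i\gamma}$ on
$\cL_\gamma$. It acts on data by $(\psi,\rho)\mapsto(\psi\theta,\rho\theta)$. The
two corresponding tensor modules are isomorphic, via
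\begin{equation}\label{twist}
u\otimes t^\mu\mapsto e^{2\pi i\mu}u\otimes t^\mu .
\end{equation}

\begin{theo}\label{bounded}
Let $\cL$ be any Virasoro-graded Lie algebra. Choose one representative
$(\psi,U)$ in each $\theta$-orbit of isomorphism classes of regular data, with a
grading of $U$ as in Proposition \ref{decomp}. Then the modules $T'_a(\psi,U)$,
$a\in\C/\Lambda$, form a complete list, without repetition, of the infinite
dimensional irreducible uniformly bounded $\cL$-modules.
\end{theo}

\begin{proof}
By Propositions \ref{embed} and \ref{decomp}, it only remains to show that
$V=T'_a(\psi,U)$ determines the orbit of the datum.

Let $x\in\cL_\gamma$. By \eqref{tensor}, the eigenvalues of $x^NL_{-N\gamma}$ on
$V_\mu$, divided by $\mu^{N+1}$, tend to $\ep(x)^N$ as $\mu\to\infty$. So $V$
determines $\fn$ and $\Delta$. Two anchors with the same kernel differ by a
character of $\Delta/\Z$, hence by a power of $\theta$. We may therefore fix
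$\psi$.

The datum is degenerate exactly when $\fn_\gamma V=0$ for all $\gamma\ne0$. In
that case $V$ determines the $\fn_0$-module $U$ and the number $b\ne0$, by
Proposition \ref{decomp}(1).

Otherwise, the center of the algebra generated by $\fn$ in $\End V$ is
$\C[\Lambda]$. So $V$ determines $\Lambda$, and an isomorphism
$V\to T'_{a'}(\psi,U')$ carries $t^\lambda$ to $\xi(\lambda)t^\lambda$ for a
character $\xi$ of $\Lambda$. The relation
$[x,t^\lambda]=\lambda\ep(x)t^{\lambda+\gamma}$ shows that $\xi$ is trivial on
$\Delta$. By \eqref{twist}, we can make $\xi=1$ by twisting $U'$ by a power of
$\theta$ which fixes $\psi$. Then
$U\cong V/\sum_{\lambda\in\Lambda}(t^\lambda-1)V\cong U'$ as $\fp$-modules.
\end{proof}

\subsection{The main theorem}

In the next proposition only, the components $\cL_\gamma$ may be infinite
dimensional.

\begin{prop}\label{unbounded}
Suppose that $\cL$ is a sum of admissible $\Vir$-submodules $X$ for which
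$\dim X_\gamma$ grows at most polynomially as $\gamma\to+\infty$. Then an
irreducible Harish-Chandra $\cL$-module $V$ which is not uniformly bounded is a
highest or lowest weight module.
\end{prop}

\begin{proof}
Passing to the graded dual if necessary, we assume that $\dim V_\mu$ is unbounded
as $\mu\to-\infty$. By Lemma \ref{vir}, $V^+\not\subset V_0$, and the support of
$V^+$ is bounded above. It suffices to prove that $V=V^+$.

Let $X$ run over the submodules as in the statement which contain the image of
$\Vir$. Their union is $\cL$. Put
\[ V^X=\{v\in V\mid X_\gamma v=0\text{ for all }\gamma\gg0\}. \]
This is a $\Vir$-submodule of $V^+$.

Fix $\nu$ and an integer $n>0$. Suppose that $v\in V_{\nu-n}$ is killed by
$X_\gamma$ for $n\le\gamma\le n+1$. Then $v$ is killed by $L_n$ and $L_{n+1}$,
hence by $L_m$ for $m\gg0$. By Lemma \ref{vir}(2), it is also killed by
$X_{\gamma+m}=[L_m,X_\gamma]$ for $m\gg0$. So $v\in V^X$. Consequently
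\[ \dim(V/V^X)_{\nu-n}\le\sum_{\beta\in\Gamma,\ 0\le\beta\le1}
\dim X_{n+\beta}\,\dim V_{\nu+\beta}, \]
and the right side is bounded in $n$ by Lemma \ref{vir}(2). Thus $V^+/V^X$ is
uniformly bounded, with support bounded above. By Lemma \ref{vir}(3), it lies in
weight $0$. So $V'=\bigcap_XV^X$ contains $V^+_\mu$ for all $\mu\ne0$, and
$V'\ne0$.

Let $v\in V'$ and $y\in\cL$ be homogeneous. For $m\gg0$ we have
$L_myv=[L_m,y]v+yL_mv=0$. Hence $\cL V'\subset V^+$. Next, for $x\in X_\gamma$
and $\gamma\gg0$, we have $xyv=[x,y]v\in V^+$. This vector vanishes for
$\gamma\gg0$, since the support of $V^+$ is bounded above. So $yv\in V'$. Thus
$V'$ is an $\cL$-submodule, and $V=V'=V^+$.
\end{proof}

Finite dimensional modules lie in weight $0$, so the irreducible ones are both
highest and lowest weight modules. Combining Theorem \ref{bounded} with
Proposition \ref{unbounded} and symmetry gives our main result.

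\begin{theo}\label{main}
Let $\cL$ be a Virasoro-graded Lie algebra such that $\dim\cL_\gamma$ grows at
most polynomially as $\gamma\to+\infty$ or as $\gamma\to-\infty$. Then every
irreducible Harish-Chandra $\cL$-module is a highest weight module, a lowest
weight module, or one of the modules $T'_a(\psi,U)$ of Theorem \ref{bounded}.
\end{theo}

\noindent{\bf Remark.} Each of the first two families is parametrized in the
usual way by the finite dimensional irreducible $\cL_0$-modules. The modules
induced from these have finite dimensional weight spaces and unique irreducible
quotients.

\section{Harish-Chandra modules over some Lie algebras}

\subsection{Solvable extensions of the Virasoro algebra}

Let $\cL$ be Virasoro-graded and spanned by the image of $\Vir$ and a solvable
ideal $\fr$. We may assume that $C\in\fr$. Let $\chi$ be a linear form on $\fr$
such that
\begin{equation}\label{chi}
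\chi(C)=0,\qquad\chi([\fr,\fr])=0,\qquad
\chi([L_m,y])=\gamma\chi(y)\quad(m\in\Z,\ y\in\fr_\gamma).
\end{equation}
Let $\Lambda$ be the group generated by $\Z$ and the $\gamma$ with
$\chi(\fr_\gamma)\ne0$. For $a,b\in\C$, define the module
$\cA_{a,b,\chi}=\bigoplus_{\mu\in a+\Lambda}\C v_\mu$ by
\[ L_mv_\mu=(\mu+bm)v_{\mu+m},\qquad
yv_\mu=\chi(y)v_{\mu+\gamma}\quad(y\in\fr_\gamma). \]
It is irreducible unless $a\in\Z$, $b\in\{0,1\}$ and $\chi(\fr_\gamma)=0$ for all
$\gamma\ne0$. Let $\cA'_{a,b,\chi}$ be its infinite dimensional irreducible
subquotient.

\begin{theo}\label{solv}
The infinite dimensional irreducible uniformly bounded $\cL$-modules are the
modules $\cA'_{a,b,\chi}$. In particular, their weight spaces have dimension at
most one. Under the growth condition of Theorem \ref{main}, every other
irreducible Harish-Chandra module is a highest or lowest weight module.
\end{theo}

\begin{proof}
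An anchor has simple image, so it kills $\fr$. Thus there is exactly one anchor,
and $\fn=\fr$. By Proposition \ref{decomp} and Lie's theorem, $\dim U=1$ for
every datum. The scalars $b_m=\rho(L_m-L_0)$ satisfy \eqref{rec} and
$b_1+b_{-1}=0$, so $b_m=bm$. The remaining conditions for $\rho$ to be a
character of $\fp$ are exactly \eqref{chi} for $\chi=\rho|_\fr$. Now apply
Theorems \ref{bounded} and \ref{main}.
\end{proof}

For example, let $\varrho\in\C$ and $s\in\mathbb Q$ be arbitrary. In
$W(\varrho)[s]$, the ideal $\fr$ is abelian with basis $Y_p$, $p\in\Z+s$, and
$[L_m,Y_p]=(p-m\varrho)Y_{m+p}$. Condition \eqref{chi} reads
$(p-m\varrho)\chi(Y_{m+p})=p\chi(Y_p)$. Its solutions are, with $c\in\C$,
\[
\chi(Y_p)=\begin{cases}
c,&\varrho=0,\\
c/p,&\varrho=-1,\ s\notin\Z,\\
c\,\delta_{p,0},&\varrho=-1,\ s\in\Z,\\
0,&\text{otherwise.}
\end{cases}
\]
(For $\varrho\ne0$, letting $m\to\infty$ shows that $p\chi(Y_p)$ is constant.)
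This contains the main theorem of \cite{L}. The third line gives the modules
which were observed in \cite[Section 6]{CLW} to lie outside the classification of
that paper.

For the Schr\"odinger-Virasoro algebras $\mathfrak{sv}[s]$ and their deformations
$\mathcal D(\varrho)$ in \cite{L}, the quotient $\cL/[\fr,\fr]$ is
$W(\frac12)[s]$ and $W(\frac{\varrho+1}2)[0]$, respectively. So the same table
classifies their modules for all $\varrho\in\C$. Modules with $\chi\neq0$ occur
exactly at the two values $\varrho=-1,-3$, which were excluded in \cite{L}.

\subsection{An algebra of faster growth}

The construction below is Kac's local Lie algebra construction applied to two
Verma modules, as in \cite{CLY}.

\begin{prop}\label{counter}
Some Virasoro-graded Lie algebra has an irreducible Harish-Chandra module which
is not a highest weight, lowest weight or uniformly bounded module.
\end{prop}

\begin{proof}
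Put $W=W_\Z$. Let $M_+$ be the Verma $W$-module with lowest weight vector $e$ of
weight $1$. Let $M_-$ be the Verma module with highest weight vector $f$ of
weight $-1$. By the tensor identity, $M_+\otimes M_-$ is induced from the trivial
$\C d_0$-module $\C(e\otimes f)$. So there is a $W$-homomorphism
$\langle\cdot,\cdot\rangle:M_+\otimes M_-\to W$ with $\langle e,f\rangle=d_0$.

On the tensor algebra of $M_-$, let $W$ act by derivations and $M_-$ by left
multiplication. Let $x\in M_+$ act by the operator determined by $x\cdot1=0$ and
$[x,y]=\langle x,y\rangle$ for $y\in M_-$. For $w\in W$, the commutator $[w,x]$
is the operator attached to $wx$. Indeed, their difference kills $1$ and commutes
with $M_-$.

Let $\cL$ be the Lie algebra generated by all these operators. It is the sum of
$W$ and the two subalgebras generated by $M_+$ and by $M_-$. The weights of $M_+$
are positive and those of $M_-$ are negative, so $\cL$ has finite dimensional
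components. Thus it is Virasoro-graded.

An ideal containing $d_0$ is all of $\cL$. So $\cL$ has a maximal proper ideal
$J$, and $V=\cL/J$ is an irreducible Harish-Chandra module. It contains $W$, so
its support is $\Z$. Since $[e,f]=d_0$, the image of $e$ is a nonzero lowest
weight vector of weight $1$ for $W$. By Lemma \ref{vir}(3), $V$ is not uniformly
bounded.
\end{proof}

\end{document}
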